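\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[An integral test for sub-Bergman kernels]{An integral test for the rigidity of determinantal point processes with sub-Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the determinantal point process on the unit disc with kernel $K_\Lambda(z,w)=\sum_{n\in\Lambda}(n+1)z^n\bar w^n$ is number rigid whenever
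\[
\int_{1/2}^1\frac{dr}{(1-r)^2K_\Lambda(r,r)}=\infty .
\]
This extends the Bloch condition of Qiu and Wang. The converse holds if $\Lambda$ has few additive relations and the kernel satisfies a doubling condition, and it gives a sharp threshold for random sets. The additive hypothesis cannot be dropped: we construct two asymptotically equal sequences of exponents, exactly one of which gives a number rigid process.
\end{abstract}

\maketitle

\section{Introduction}
This paper studies which sets of monomials generate a number rigid determinantal point process on the unit disc $\D$.

\subsection{Determinantal point processes and number rigidity}
Let $dm$ be normalized area measure on $\D$, and let $K$ be the kernel of a locally trace class orthogonal projection in $L^2(\D,dm)$. The associated determinantal point process (DPP) is the random locally finite set $X\subset\D$ with correlation functions $\det[K(z_i,z_j)]$; see \cite{HKPV,L}. Following Ghosh and Peres \cite{G,GP}, one calls $X$ \emph{number rigid} if, for every relatively compact Borel set $B\subset\D$, the number $\#(X\cap B)$ is almost surely a measurable function of $X\setminus B$.

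Write $S_\phi=\sum_{z\in X}\phi(z)$. We say that $X$ satisfies the \emph{Ghosh--Peres condition} if, for every such $B$, the infimum of $\Var S_\phi$ over bounded measurable compactly supported $\phi$ with $\phi=1$ on $B$ is zero. This condition is the usual route to number rigidity. For stationary processes, rigidity through linear statistics has been studied by spectral methods \cite{BDQ,LR}. The perturbed lattices of Peres and Sly \cite{PS} show that rigidity can also have other causes.

Holroyd and Soo \cite{HS} proved that the DPP of the Bergman kernel is not number rigid. Bufetov, Fan and Qiu \cite{BFQ} extended this to weighted Bergman spaces on domains carrying non-constant bounded holomorphic functions. Ghosh and Krishnapur \cite{GK} gave conditions for rigidity and for non-rigidity of radial kernels in which all monomials are present.

Qiu and Wang \cite{QW} considered the \emph{sub-Bergman kernels}
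\[
K_\Lambda(z,w)=\sum_{n\in\Lambda}(n+1)z^n\bar w^n,\qquad \Lambda\subset\N=\{0,1,2,\dots\}.
\]
Denote the corresponding DPP by $X_\Lambda$. Their main theorem says that $X_\Lambda$ is number rigid if $f_\Lambda(z)=\sum_{n\in\Lambda}z^n$ is a Bloch function, that is, if $\Lambda$ is a finite union of lacunary sets. Such a set has $O(\log x)$ elements below $x$. They also proved almost sure rigidity when each $n$ is put in $\Lambda$ independently with probability $1/(n+1)$. We know of no later improvement of these results, and of no earlier non-rigid example with $\Lambda$ of density zero.

\subsection{Statements of main results}
Throughout, $\Lambda\subset\N$ is infinite and
\[
I(\Lambda)=\int_{1/2}^1\frac{dr}{(1-r)^2K_\Lambda(r,r)}.
\]

\begin{theorem}\label{thm-test}
If $I(\Lambda)=\infty$, then $X_\Lambda$ is number rigid. More precisely, $X_\Lambda$ satisfies the Ghosh--Peres condition if and only if $I(\Lambda)=\infty$.
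\end{theorem}

Since $K_\Lambda(r,r)=f_\Lambda(r^2)+r^2f_\Lambda'(r^2)$, the Bloch condition means that $K_\Lambda(r,r)=O(1/(1-r))$. So Theorem \ref{thm-test} contains the main theorem of \cite{QW}.

A converse for number rigidity itself must exclude all measurable functions of the outside configuration. We prove one for sets satisfying
\begin{equation}\label{B}\tag{B}
\sup_{k\in\Z}\#\big\{(a,b,c)\in\Lambda^3:\ a+b-c=k,\ c\notin\{a,b\}\big\}<\infty .
\end{equation}
For example, \eqref{B} holds with bound $2$ for a $B_3$ set, meaning a set in which a sum of three elements determines the summands up to order. We call $\Lambda$ \emph{doubling} if $K_\Lambda(\sqrt r,\sqrt r)=O(K_\Lambda(r,r))$ as $r\to1$.

\begin{theorem}\label{thm-converse}
Suppose that $\Lambda$ satisfies \eqref{B}.
\begin{enumerate}
\item If the derivative of $r\mapsto K_\Lambda(r,r)^{-1/2}$ is in $L^2(1/2,1)$, then $X_\Lambda$ is not number rigid.
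\item If $\Lambda$ is doubling, then $X_\Lambda$ is number rigid if and only if $I(\Lambda)=\infty$.
\end{enumerate}
\end{theorem}

For random sets this yields an exact threshold.

\begin{theorem}\label{thm-random}
Let $p_n\in[0,1]$ be eventually non-increasing, with $\sum p_n=\infty$ and $p_n=O(n^{-\beta})$ for some $\beta>2/3$. Put each $n$ in $\Lambda$ independently with probability $p_n$. Then $X_\Lambda$ is number rigid for almost every $\Lambda$ if
\begin{equation}\label{series}
\sum_{N\ge1}\Big(1+\sum_{n<N}(n+1)p_n\Big)^{-1}
\end{equation}
diverges, and fails to be number rigid for almost every $\Lambda$ if it converges. In particular, when $p_n=(\log n)^\alpha/n$ for large $n$, with $\alpha\ge0$, rigidity holds exactly for $\alpha\le1$.
\end{theorem}

\begin{corollary}\label{cor-count}
If $\#(\Lambda\cap[0,x])=O(\log^2x)$, then $X_\Lambda$ is number rigid. This is false for every exponent larger than $2$.
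\end{corollary}

The method also applies to the perfect powers.

\begin{proposition}\label{prop-powers}
If $d\ge2$ is an integer and $\Lambda=\{n^d:n\in\N\}$, then $X_\Lambda$ is not number rigid.
\end{proposition}

Our last theorem shows that some arithmetic hypothesis is needed in Theorem \ref{thm-converse}.

\begin{theorem}\label{thm-example}
There are doubling sets $\Lambda=\{\lambda_i\}_{i\ge1}$ and $\Lambda'=\{\lambda_i'\}_{i\ge1}$, with $I(\Lambda)$ and $I(\Lambda')$ finite and
\[
\lambda_i'-\lambda_i=O(i^5),\qquad \frac{\log\lambda_i}{\log i}\to\infty,\qquad K_\Lambda(r,r)\asymp K_{\Lambda'}(r,r)\quad(r\to1),
\]
such that $X_\Lambda$ is number rigid and $X_{\Lambda'}$ is not.
\end{theorem}

Thus $X_\Lambda$ can be number rigid without satisfying the Ghosh--Peres condition, and the order of growth of the kernel cannot decide rigidity for all sets. We do not obtain a characterization for arbitrary $\Lambda$, and we do not know whether doubling is needed in Theorem \ref{thm-converse}(2).

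\section{Rigidity and non-rigidity of DPP with sub-Bergman kernels}
In this section we deduce the theorems from two key lemmas. Write $z=e^{-t/2+i\theta}$ with $t>0$, and let $\sigma$ be normalized Lebesgue measure on the circle. We think of $t$ as time, running from the boundary to the centre. Set $\gamma_n=n+1$. Relative to $dt\,d\sigma$, the process $X_\Lambda$ is the DPP of the orthonormal functions
\[
\varphi_n(t,\theta)=\sqrt{\gamma_n}\,e^{-\gamma_nt/2}e^{in\theta},\qquad n\in\Lambda .
\]
Define
\[
\rho_j(t)=\sum_{n\in\Lambda}\gamma_n^je^{-\gamma_nt},\quad \rho=\rho_1,\quad
R(T)=\int_0^T\frac{dt}{t^2\rho(t)},\quad J(T)=\int_0^T\frac{\rho_2(t)^2}{\rho(t)^3}\,dt .
\]
Then $\rho'=-\rho_2$, and $\rho(t)=r^2K_\Lambda(r,r)$ for $r=e^{-t/2}$. Hence $I(\Lambda)=\infty$ if and only if $R(T)=\infty$ for one, or every, $T>0$. Also, $\Lambda$ is doubling if and only if $\rho(t/2)\le C\rho(t)$ for small $t$.

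To check doubling we use the following observation. Let $w_n\in[0,1]$, not all zero, and suppose that $W(x)=\sum_{\gamma_n\le x}w_n\gamma_n$ satisfies $W(2x)\le CW(x)$ for large $x$. Then
\begin{equation}\label{abel}
\sum_n w_n\gamma_ne^{-\gamma_nt}\asymp W(1/t)\qquad(t\to0),
\end{equation}
because the sum lies between $e^{-1}W(1/t)$ and $W(1/t)+\sum_{j\ge0}e^{-2^j}W(2^{j+1}/t)$.

We also use Hardy's inequality in the form
\begin{equation}\label{hardy}
\gamma^2\int_{t_0}^{t_1}g^2e^{-\gamma t}dt\le4\int_{t_0}^{t_1}(g')^2e^{-\gamma t}dt\qquad\text{if }g(t_0)=0 .
\end{equation}
It follows from $\gamma\int g^2e^{-\gamma t}\le2\int gg'e^{-\gamma t}$ and the Cauchy--Schwarz inequality.

\begin{proposition}[Ghosh and Peres \cite{G,GP}]\label{prop-GP}
The Ghosh--Peres condition implies number rigidity.
\end{proposition}

Finally, if $A\subset A'\subset\N$, then $X_A$ and $X_{A'}$ can be coupled so that $X_A\subset X_{A'}$. This \emph{monotone coupling} is a case of the domination theorem of Lyons and Goldman for ordered kernels; see \cite{Go} and \cite[Section 3]{L}.

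The two key lemmas follow. They are proved in Sections \ref{sec-A} and \ref{sec-B}.

\begin{lemma}\label{lem-A}
If $\Lambda$ satisfies \eqref{B} and $J(1)<\infty$, then $X_\Lambda$ is not number rigid.
\end{lemma}

\begin{lemma}\label{lem-B}
Fix $V,s,\eta>0$. Let $d_k\ge1$ and $n_k\to\infty$ be integers, and put
\[
F_k=\{d_kj-1:1\le j\le n_k\},\qquad \tau_k=\frac{s}{d_kn_k^2}.
\]
Let $A_k\supset F_k$ be finite subsets of $\N$ with $\sum_{n\in A_k\setminus F_k}\gamma_n\le Vd_k$. Then, for infinitely many $k$, the number of points of $X_{A_k}$ in $\{t\le\tau_k\}$ equals, with probability at least $1-\eta$, a measurable function of the points of $X_{A_k}$ in $\{\tau_k<t<1/d_k\}$.
\end{lemma}

\subsection{Rigid kernels via the integral test}

\begin{proof}[Proof of Theorem \ref{thm-test}]
Let $\phi=h(t)$ be real, radial, bounded and compactly supported. The operator $K_\Lambda\phi K_\Lambda$ is diagonal in the basis $(\varphi_n)$, so
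\begin{equation}\label{variance}
\Var S_\phi=\tr(K_\Lambda\phi^2K_\Lambda)-\tr\big((K_\Lambda\phi K_\Lambda)^2\big)=\sum_{n\in\Lambda}\Var_{\gamma_n}(h).
\end{equation}
Here $\Var_\gamma$ denotes variance under the probability measure $\gamma e^{-\gamma t}dt$.

For bounded Lipschitz $h$ we claim that
\begin{equation}\label{poincare}
\Var_\gamma(h)\le4e\int_0^\infty t^2h'(t)^2\gamma e^{-\gamma t}dt .
\end{equation}
By scaling we may take $\gamma=1$. Put $g=h-h(1)$. From $\int_0^1g^2=-2\int_0^1tgg'$ we get $\int_0^1g^2\le4\int_0^1t^2(g')^2$. Together with \eqref{hardy} on $(1,\infty)$, this bounds $\int g^2e^{-t}$ by the right side of \eqref{poincare}.

Suppose that $R(T)=\infty$. For $0<\epsilon<T$ put $R_\epsilon=\int_\epsilon^Tdt/(t^2\rho)$. Let $h$ be the continuous function with $h=0$ on $(0,\epsilon]$, $h=1$ on $[T,\infty)$ and $h'=1/(R_\epsilon t^2\rho)$ in between. By \eqref{variance} and \eqref{poincare},
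\[
\Var S_\phi\le4e\int t^2(h')^2\rho\,dt=\frac{4e}{R_\epsilon}\longrightarrow0\qquad(\epsilon\to0).
\]
Every compact set lies in a disc $\{t\ge T\}$. So the Ghosh--Peres condition holds, and Proposition \ref{prop-GP} gives number rigidity.

Conversely, suppose that $R(2T)<\infty$. Let $\phi$ be bounded, compactly supported and equal to $1$ on $\{t\ge T\}$. Taking the real part and averaging over rotations do not increase $\Var S_\phi$, since $X_\Lambda$ is rotation invariant. So we may assume $\phi=h(t)$ as above. If $c$ is the mean of $h$ under $\gamma e^{-\gamma t}dt$, then
\[
\int(h(t/2)-c)^2\gamma e^{-\gamma t}dt=2\int(h(t)-c)^2\gamma e^{-2\gamma t}dt\le2\Var_\gamma(h).
\]
Hence $\int(h(t)-h(t/2))^2\rho\,dt\le6\Var S_\phi$ by \eqref{variance}. Since $h$ vanishes near $0$,
\[
\log2=\int_T^{2T}h(t)\frac{dt}t=\int_0^{2T}\big(h(t)-h(t/2)\big)\frac{dt}t\le\big(6R(2T)\Var S_\phi\big)^{1/2}.
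\]
Thus $\Var S_\phi$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-converse}]
We have $\rho^{-1/2}=r^{-1}K_\Lambda(r,r)^{-1/2}$ and $(\rho^{-1/2})'=\frac12\rho_2\rho^{-3/2}$. So the hypothesis of (1) gives $J(1)<\infty$, and Lemma \ref{lem-A} applies.

For (2), the inequality $\gamma e^{-\gamma t/2}\le1/t$ gives $\rho_2(t)\le\rho(t/2)/t\le C\rho(t)/t$ on $(0,1]$. Hence $J(1)\le C^2R(1)$. Now use Lemma \ref{lem-A} if $R(1)<\infty$, and Theorem \ref{thm-test} otherwise.
\end{proof}

\subsection{The threshold for random kernels}

\begin{proof}[Proof of Theorem \ref{thm-random}]
The set $\Lambda$ is almost surely infinite. Put $\bar\rho=\E\rho$ and $W(x)=\sum_{\gamma_n\le x}p_n\gamma_n$. Grouping consecutive terms in pairs and using monotonicity gives $W(2N)\le4W(N)+C$ for integers $N$. By \eqref{abel}, $\bar\rho(t)\asymp W(1/t)$. Consequently $\bar\rho(t/2)\le C\bar\rho(t)$ for small $t$, and \eqref{series} diverges if and only if $\int_0^1dt/(t^2\bar\rho)$ does.

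Suppose that they diverge. Let $R_\epsilon$ and $\bar R_\epsilon$ be the integrals of $1/(t^2\rho)$ and $1/(t^2\bar\rho)$ over $(\epsilon,1)$. By the Cauchy--Schwarz inequality,
\[
\frac{\bar R_\epsilon^2}{R_\epsilon}\le\int_\epsilon^1\frac{\rho}{t^2\bar\rho^2}\,dt .
\]
The right side has mean $\bar R_\epsilon$, so $\E(1/R_\epsilon)\le1/\bar R_\epsilon\to0$. Thus $R(1)=\infty$ almost surely, and Theorem \ref{thm-test} applies.

Suppose now that they converge. Then $\sum_j1/(t_j\bar\rho(t_j))<\infty$ for $t_j=2^{-j}$. Moreover
\[
\Var\rho(t)\le\sum_np_n\gamma_n^2e^{-2\gamma_nt}\le\bar\rho(t)/t .
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, $\rho(t_j)/\bar\rho(t_j)\to1$ almost surely. Monotonicity then gives $\rho\asymp\bar\rho$ near $0$. So $\Lambda$ is almost surely doubling, with $I(\Lambda)<\infty$.

It remains to verify \eqref{B}, for which we use the disjointness argument of Erd\H os and Tetali \cite{ET}. We may assume $\beta<1$. Consider solutions, in distinct elements of $\Lambda$, of
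\[
a+b=k,\qquad a-c=k,\qquad 2a-c=k,\qquad a+b-c=k .
\]
Write $\langle k\rangle=1+|k|$. For $u,v<1<u+v$ one has $\sum_{n\in\Z}\langle n\rangle^{-u}\langle k-n\rangle^{-v}\le C\langle k\rangle^{1-u-v}$. Hence each equation has at most $C\langle k\rangle^{2-3\beta}$ solutions in expectation. By independence, the probability that it has $\ell$ pairwise disjoint solutions is at most $(C\langle k\rangle^{2-3\beta})^\ell$. This is summable in $k$ for large $\ell$, and each single $k$ has almost surely finitely many solutions. So, almost surely, disjoint families of solutions have size bounded uniformly in $k$.

Every solution meets a maximal disjoint family. For the first three equations, an element belongs to at most two solutions, so their numbers of solutions are uniformly bounded. Fixing one variable in the fourth equation reduces it to one of the first two, so the same holds for the fourth. This proves \eqref{B}, and Theorem \ref{thm-converse}(2) applies.

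For $p_n=(\log n)^\alpha/n$ we have $W(N)\asymp N\log^\alpha N$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-count}]
The hypothesis gives $\int_\epsilon^\infty\rho\,dt=\sum_{n\in\Lambda}e^{-\gamma_n\epsilon}\le C\log^2(1/\epsilon)$ for small $\epsilon$. By the Cauchy--Schwarz inequality,
\[
\tfrac14\log^2(1/\epsilon)=\Big(\int_\epsilon^{\sqrt\epsilon}\frac{dt}t\Big)^2\le C\log^2(1/\epsilon)\int_\epsilon^{\sqrt\epsilon}\frac{dt}{t^2\rho}.
\]
The last integral does not tend to $0$, so $R(1)=\infty$. On the other hand, for $\alpha>1$ the random set of Theorem \ref{thm-random} gives a non-rigid process, and it has $O(\log^{1+\alpha}x)$ elements below $x$ by the strong law of large numbers.
\end{proof}

\subsection{Rigid kernels via arithmetic progressions}

\begin{proof}[Proof of Theorem \ref{thm-example}]
Given integers $0\le a_k\le k-1$ for $k\ge1$, define
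\[
n_k=4^k,\qquad d_1=1,\qquad d_{k+1}=4^{-a_k}n_k^2d_k .
\]
Let $F_k$ be as in Lemma \ref{lem-B}, and put $A_k=F_1\cup\dots\cup F_k$ and $\Lambda=\bigcup_kF_k$. Since $d_{k+1}\ge4n_kd_k$, the blocks are disjoint and increasing, and
\begin{equation}\label{weight}
\tfrac12d_kn_k^2\le\sum_{n\in A_k}\gamma_n\le d_kn_k^2=4^{a_k}d_{k+1}.
\end{equation}
For $k\ge2$ and $d_k\le x\le d_{k+1}$ it follows, with absolute constants, that
\[
W(x):=\sum_{n\in\Lambda,\ \gamma_n\le x}\gamma_n\asymp d_k\big(4^{a_{k-1}}+\min(x/d_k,n_k)^2\big).
\]
Hence $W(2x)\le CW(x)$ and $\int_{d_k}^{d_{k+1}}dx/W(x)\le C(2^{-a_{k-1}}+4^{-a_k})$. By \eqref{abel}, $\Lambda$ is doubling, and $I(\Lambda)<\infty$ provided that $\sum2^{-a_k}<\infty$.

We shall choose integers $k_0=1$ and $k_j\ge k_{j-1}+2$, and set
\[
a_{k_j-1}=a_{k_j}=j\quad(j\ge1),\qquad a_k=k-1\ \text{ for all other }k .
\]
Any such choice has $a_k\le k-1$ and $\sum2^{-a_k}<\infty$. Suppose that $k_0,\dots,k_{j-1}$ are chosen. Each candidate $k\ge k_{j-1}+2$ for $k_j$ determines $a_1,\dots,a_k$, and so determines $d_k$ and $A_k$. By \eqref{weight}, this sequence of candidates satisfies the hypotheses of Lemma \ref{lem-B} with $V=4^j$. Let $k_j$ be a candidate for which the conclusion holds with $s=j4^j$ and $\eta=2^{-j}$.

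We check that $X_\Lambda$ is number rigid. Write $k=k_j$, so that $\tau_k=j/d_{k+1}<1/d_k$. The numbers $\gamma_n$ with $n\in\Lambda\setminus A_k$ are distinct multiples of $d_{k+1}$. Under the monotone coupling, the expected number of points of $X_\Lambda\setminus X_{A_k}$ in $\{t>\tau_k\}$ is therefore at most $\sum_{i\ge1}e^{-ij}\le2e^{-j}$. A relatively compact set $B$ lies in $\{t\ge1/d_k\}$ for large $j$, and then
\[
\#(X_{A_k}\cap B)=\#A_k-\#\big(X_{A_k}\cap\{t\le\tau_k\}\big)-\#\big((X_{A_k}\cap\{t>\tau_k\})\setminus B\big).
\]
By the choice of $k_j$, the number $\#(X_\Lambda\cap B)$ equals a measurable function of $X_\Lambda\setminus B$ with probability at least $1-2^{-j}-2e^{-j}$. Letting $j\to\infty$ proves rigidity.

Enumerate $\Lambda$ increasingly. If $\lambda_i\in F_k$, then $i\le4^{k+1}$ and $\lambda_i+1\ge d_k\ge4^{k(k-1)/2}$. So $\log\lambda_i/\log i\to\infty$.

We build $\Lambda'$ greedily. An integer $x$ can be added as a new element to a $B_3$ set, keeping the $B_3$ property, unless
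\[
x=a+b+c-a'-b',\qquad 2x=a+b+c-a',\qquad\text{or}\qquad 3x=a+b+c
\]
for some elements $a,b,c,a',b'$ of the set. At step $i$ this excludes at most $3(i-1)^5$ integers. So there is a $B_3$ set $\Lambda'=\{\lambda'_i\}$ with $0\le\lambda_i'-\lambda_i\le3i^5$. We have $\gamma_{\lambda_i}\le\gamma_{\lambda_i'}\le C\gamma_{\lambda_i}$, so the function $\rho$ of $\Lambda'$ lies between $\rho(Ct)$ and $C\rho(t)$. As $\Lambda$ is doubling, the two kernels are comparable on the diagonal near $r=1$. Thus $\Lambda'$ is doubling and $I(\Lambda')<\infty$. By Theorem \ref{thm-converse}(2), $X_{\Lambda'}$ is not number rigid.
\end{proof}

\section{Proofs of Lemma \ref{lem-A} and Proposition \ref{prop-powers}}\label{sec-A}
We reveal the points in order of increasing $t$ and show that one missing particle goes undetected with positive probability. The evolution used below is known in physics as a quantum jump trajectory of free fermions with particle loss; see, for instance, \cite{SLS}. The slow purification of monitored free fermions found in \cite{FHH} motivated our approach. The martingale property of conditional kernels, of which \eqref{minors} is a version, is due to Bufetov, Qiu and Shamov \cite{BQS}. We derive everything that we need.

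\subsection{Revealing the points}
Fix $T>0$ and $\nu\in\Lambda$ so large that $\epsilon:=(\log2)/\gamma_\nu<T$. The restriction of the kernel to $\{t>\epsilon\}$ has orthonormal eigenfunctions $\varphi_n(t-\epsilon,\theta)$ with eigenvalues $e^{-\gamma_n\epsilon}$. By the mixture theorem \cite[Theorem 7]{HKPV}, $X_\Lambda\cap\{t>\epsilon\}$ can be sampled as follows. Put each $n\in\Lambda$ in a set $A$ independently with probability $e^{-\gamma_n\epsilon}$, and then take the projection DPP of the eigenfunctions indexed by $A$. The set $A$ is almost surely finite, the process has exactly $\#A$ points, and $\PP(\nu\in A)=1/2$.

Condition on $A$. In $\C^A$ put $\Gamma=\operatorname{diag}(\gamma_n)$ and $v_\theta=(\sqrt{\gamma_n}e^{-in\theta})_{n\in A}$. Inner products are linear in the first variable. For a matrix $M$ write
\[
M[\theta]=\langle Mv_\theta,v_\theta\rangle=\sum_{a,b}M_{ab}\sqrt{\gamma_a\gamma_b}\,e^{i(a-b)\theta}.
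\]
Note that $\int v_\theta v_\theta^*\,d\sigma=\Gamma$ and $\int M[\theta]\,d\sigma=\tr(\Gamma M)$. The map $f\mapsto\langle e^{-(t-\epsilon)\Gamma/2}f,v_\theta\rangle$ is an isometry of $\C^A$ onto the span of the chosen eigenfunctions.

On the exterior algebra of $\C^A$, let $E_s$ be the map induced by $e^{-s\Gamma/2}$, and let
\[
c_\theta(f_1\wedge\dots\wedge f_k)=\sum_i(-1)^{i-1}\langle f_i,v_\theta\rangle\,f_1\wedge\dots\wedge\widehat{f_i}\wedge\dots\wedge f_k .
\]
Let $\Psi\ne0$ be a decomposable $k$-vector representing a subspace $H$, and let $Q$ be the orthogonal projection onto $H$. Then $E_s\Psi$ represents $e^{-s\Gamma/2}H$, and the derivative of $\log\|E_s\Psi\|^2$ at $s=0$ is $-\tr(\Gamma Q)$. Choose an orthonormal basis of $H$ in which all vectors but one are orthogonal to $v_\theta$. This shows that $\|c_\theta\Psi\|^2=Q[\theta]\|\Psi\|^2$, and that $c_\theta\Psi$, if non-zero, represents $H\cap v_\theta^\perp$.

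Suppose that $\|\Psi\|=1$. Expanding the determinant, we see that the points of the DPP of $H$, ordered by time, have density
\[
|c_{\theta_k}E_{t_k-t_{k-1}}\cdots c_{\theta_1}E_{t_1-\epsilon}\Psi|^2 .
\]
By homogeneity this expression integrates to $\|\Psi\|^2$ for every decomposable $\Psi$. We can therefore integrate out the points after time $t$. The configuration $(t_i,\theta_i)_{i\le j}$ in $(\epsilon,t]$ has density $\|\Psi_t\|^2$, where
\begin{equation}\label{psi}
\Psi_t=E_{t-t_j}c_{\theta_j}\cdots c_{\theta_1}E_{t_1-\epsilon}\Psi .
\end{equation}
If $Q_t$ is the projection belonging to $\Psi_t$, this density equals
\[
\prod_{i\le j}Q_{t_i-}[\theta_i]\,\exp\Big(-\int_\epsilon^t\!\!\int Q_s[\theta]\,d\sigma\,ds\Big).
\]
In other words, given the past, points arrive at rate $Q_{t-}[\theta]\,dt\,d\sigma$. Between points, and at a point with angle $\theta$, we have respectively
\begin{equation}\label{dynamics}
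\dot Q=-\tfrac12(\Gamma Q+Q\Gamma)+Q\Gamma Q,\qquad \Delta Q=-\frac{Qv_\theta v_\theta^*Q}{Q[\theta]} .
\end{equation}

From now on $Q_t$ starts from $H=\C^A$ and is extended by zero to $\ell^2(\Lambda)$. Put $q_j=\tr(\Gamma^jQ_t)$. Let $\bP$ and $\bE$ denote probability and expectation given only that $\nu\in A$.

\begin{lemma}\label{lem-moments}
For $t\ge\epsilon$ and real $j\ge0$,
\[
\bE q_j\le2\rho_j,\qquad \bE q_2^2\le2(\rho_2^2+\rho_4),\qquad \bP(q_1<\rho/2)\le2e^{-\rho^2/(8\rho_2)} .
\]
\end{lemma}

\begin{proof}
The jumps in \eqref{dynamics} have rank one, and their integral against the rate is $-Q\Gamma Q$. A determinant is affine along rank one perturbations. So the drift of a principal minor $\det Q_S$ is its derivative in the direction $-\frac12(\Gamma Q+Q\Gamma)$, namely $-(\sum_{n\in S}\gamma_n)\det Q_S$. Averaging also over $A$, with no conditioning, we get
\begin{equation}\label{minors}
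\E\det(Q_t)_S=\prod_{n\in S}e^{-\gamma_nt}\qquad\text{for all finite }S\subset\Lambda .
\end{equation}
Given $Q_t$, let $(\xi_n)$ be the indicators of the discrete DPP on $\Lambda$ with kernel $Q_t$. By \eqref{minors}, the $\xi_n$ are unconditionally independent Bernoulli variables with means $e^{-\gamma_nt}$. Also $q_j=\E(\sum\gamma_n^j\xi_n\mid Q_t)$. Hence $\E q_j=\rho_j$, and Jensen's inequality gives
\[
\E q_2^2\le\rho_2^2+\rho_4,\qquad \E e^{-xq_1}\le e^{-x\rho+x^2\rho_2/2}\quad(x\ge0).
\]
Apply Markov's inequality with $x=\rho/(2\rho_2)$. Conditioning on $\nu\in A$ costs a factor of at most $2$.
\end{proof}

\subsection{One missing particle}
Work under $\bP$. Let $\Psi'$ be a unit multivector representing $\C^{A\setminus\{\nu\}}$, and define $\Psi_t'$ by \eqref{psi} using the \emph{same} points. Let $P_t$ be its projection, with $P_t=0$ if $\Psi'_t=0$. Then $P_t\le Q_t$, and $P_t$ also obeys \eqref{dynamics}. We read $0/0$ as $0$.

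If $P_{t-}\ne0$, then $P_{t-}[\theta]$ is a non-zero trigonometric polynomial, so almost surely it does not vanish at a point arriving at time $t$. Hence $U_t=Q_t-P_t$ is a rank one projection before the last point, and is zero afterwards. Put $u_j=\tr(\Gamma^jU_t)$, so that $u_1^2\le u_2\le q_2$. Define
\[
\mathcal H(\nu,T)=\bE\int_\epsilon^T\!\!\int\frac{U_t[\theta]^2}{Q_t[\theta]}\,d\sigma\,dt .
\]

\begin{lemma}\label{lem-criterion}
If there is $T>0$ with $\mathcal H(\nu,T)\le1/18$ for all large $\nu\in\Lambda$, then $X_\Lambda$ is not number rigid.
\end{lemma}

\begin{proof}
Consider the likelihood ratio $L_t=\|\Psi_t'\|^2/\|\Psi_t\|^2$. It starts at $1$ and satisfies $\dot L=u_1L$ between points. At a point it is multiplied by $1-U[\theta]/Q[\theta]$. Since $\int U[\theta]\,d\sigma=u_1$, it is a martingale given $A$, bounded on $[\epsilon,T]$, with predictable quadratic variation
\[
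\int_\epsilon^tL_s^2\int\frac{U_s[\theta]^2}{Q_s[\theta]}\,d\sigma\,ds .
\]
Let $\tau$ be the first time that $|L_t-1|\ge1/2$. Then
\[
\bP(\tau\le T)\le4\bE(L_{\tau\wedge T}-1)^2\le9\mathcal H(\nu,T)\le\tfrac12 .
\]
Given $A\setminus\{\nu\}$, the cases $\nu\in A$ and $\nu\notin A$ are equally likely. In these two cases the configuration in $\{\epsilon<t<T\}$ has densities $\|\Psi_T\|^2$ and $\|\Psi_T'\|^2$. So any function of this configuration differs from $\#A$ with probability at least
\[
\tfrac12\bE\min(1,L_T)\ge\tfrac18 .
\]
Let $B$ be the disc $\{t\ge T\}$. Since $\#A$ equals $\#(X_\Lambda\cap B)$ plus the number of observed points, the same lower bound applies to guessing $\#(X_\Lambda\cap B)$.

As $\nu\to\infty$, the annuli $\{\epsilon<t<T\}$ increase to $\D\setminus B$. If $X_\Lambda$ were number rigid, martingale convergence would give guesses whose error probabilities tend to zero. This is a contradiction.
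\end{proof}

\subsection{The additive estimate}
Assume \eqref{B}. In this subsection, constants depend only on the bound in \eqref{B}, and $\|\cdot\|_2$ is the norm in $L^2(\sigma)$.

\begin{lemma}\label{lem-fourier}
Let $M$ be a Hermitian matrix and $U$ a rank one projection on $\C^A$. Put $M^\circ[\theta]=M[\theta]-\tr(\Gamma M)$. Then
\[
\|M^\circ[\cdot]\|_2^2\le C\tr(\Gamma M\Gamma M),\qquad
\int U[\theta]M^\circ[\theta]^2\,d\sigma\le C\tr(\Gamma U)\tr(\Gamma M\Gamma M).
\]
If $M\ge0$, then also $\|M[\cdot]\|_2\le C\tr(\Gamma M)$.
\end{lemma}

\begin{proof}
Put $N=\Gamma^{1/2}M\Gamma^{1/2}$. Then $M^\circ[\theta]=\sum_{b\ne c}N_{bc}e^{i(b-c)\theta}$ and $\|N\|_{HS}^2=\tr(\Gamma M\Gamma M)$. Fixing $a$ in \eqref{B} shows that every non-zero integer has boundedly many representations $b-c$. Parseval's identity now gives the first inequality. The last one follows, because $\|N\|_{HS}\le\tr N$ when $N\ge0$.

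Write $U[\theta]=|\sum_af_ae^{ia\theta}|^2$, where $\|f\|^2=\tr(\Gamma U)$. The remaining integral is the squared norm of
\[
\sum_{c\notin\{a,b\}}f_aN_{bc}\,e^{i(a+b-c)\theta}+\sum_b\Big(\sum_{c\ne b}N_{bc}f_c\Big)e^{ib\theta}.
\]
The first sum has norm at most $C\|f\|\|N\|_{HS}$ by \eqref{B}. The second has norm at most $\|f\|\|N\|_{HS}$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-A}]
\emph{Step 1: estimates at a fixed time.} Define
\[
\mathcal E=\{\theta:P[\theta]<\rho/4\},\qquad Z=q_2+\rho^2\mathbf 1_{\{q_1<\rho/2\}},\qquad \kappa(\theta)=\frac{(P\Gamma P)[\theta]}{P[\theta]} .
\]
Lemma \ref{lem-moments} and the inequality $e^{-x}\le2x^{-2}$ give
\begin{equation}\label{Z}
\bE Z^2\le C(\rho_2^2+\rho_4).
\end{equation}
We have $P[\theta]-q_1=P^\circ[\theta]-u_1$, and both $u_1^2$ and $\tr(\Gamma P\Gamma P)$ are at most $q_2$. If $q_1\ge\rho/2$, then $|P[\theta]-q_1|\ge\rho/4$ on $\mathcal E$. Lemma \ref{lem-fourier} then yields
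\begin{equation}\label{bad}
\sigma(\mathcal E)\le\frac{CZ}{\rho^2},\qquad\int_{\mathcal E}U[\theta]\,d\sigma\le\frac{Cu_1Z}{\rho^2}.
\end{equation}
These bounds are trivial if $q_1<\rho/2$. Using $Q[\theta]\ge\rho/4$ off $\mathcal E$ and $Q[\theta]\ge U[\theta]$ on $\mathcal E$, we obtain
\begin{equation}\label{rate}
\int\frac{U[\theta]^2}{Q[\theta]}\,d\sigma\le\frac{Cu_1^2}\rho+\frac{Cu_1Z}{\rho^2}\le C\Big(\frac{u_2}\rho+\frac{Z^2}{\rho^3}\Big).
\end{equation}

Next, $\kappa\le\|P\Gamma P\|\le q_2^{1/2}$ everywhere, and $\|(P\Gamma P)[\cdot]\|_2\le Cq_2$ by Lemma \ref{lem-fourier}. Hence $\|\kappa\|_2^2\le Cq_2^2/\rho^2+q_2\sigma(\mathcal E)\le CZ^2/\rho^2$, and
\begin{equation}\label{gain}
\int U[\theta]\kappa(\theta)\,d\sigma\le\frac{Cu_1Z}\rho\le\frac{u_2}4+\frac{CZ^2}{\rho^2}.
\end{equation}

\emph{Step 2: the drift of $u_1$.} By \eqref{dynamics}, the drift of $\tr(\Gamma Q)$ is $-q_2$. At a point, $\tr(\Gamma P)$ drops by $\kappa(\theta)$, and points arrive at rate $P[\theta]+U[\theta]$. Since $\int P[\theta]\kappa\,d\sigma=\tr(\Gamma P\Gamma P)$, the drift of $\tr(\Gamma P)$ is $-\tr(\Gamma^2P)-\int U[\theta]\kappa\,d\sigma$. All these terms are bounded by the integrable variable $\sum_{n\in A}\gamma_n^2$. So $y(t)=\bE u_1$ is absolutely continuous, $y(\epsilon)=\gamma_\nu$, and
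\[
y'=-\bE u_2+\bE\int U[\theta]\kappa\,d\sigma\le-\frac34\bE u_2+C\,\frac{\rho_2^2+\rho_4}{\rho^2}
\]
by \eqref{gain} and \eqref{Z}. As $y^2\le\bE u_2$, we also have $y\rho_2/\rho\le\frac14\bE u_2+\rho_2^2/\rho^2$. Therefore
\[
\Big(\frac y\rho\Big)'=\frac{y'}\rho+\frac{y\rho_2}{\rho^2}\le-\frac{\bE u_2}{2\rho}+C\,\frac{\rho_2^2+\rho_4}{\rho^3}.
\]
Integrating and using $y(T)\ge0$ bounds $\int_\epsilon^T\bE u_2/\rho\,dt$. Then \eqref{rate} and \eqref{Z} give
\begin{equation}\label{H}
\mathcal H(\nu,T)\le C\Big(\frac{\gamma_\nu}{\rho(\epsilon)}+J(T)+\int_0^T\frac{\rho_4}{\rho^3}\,dt\Big).
\end{equation}

\emph{Step 3: reduction to $J$.} Since $\rho(0+)=\infty$,
\[
\frac1{\rho(\epsilon)}=\Big(\int_0^\epsilon(\rho^{-1/2})'\,dt\Big)^2\le\frac{\epsilon J(\epsilon)}4 .
\]
So $\gamma_\nu/\rho(\epsilon)\le J(T)$. The ratio $\rho_2/\rho$ is non-increasing because $\rho_2^2\le\rho\rho_3$. Hence
\[
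J(t)=\int_0^t\frac{\rho_2}\rho\Big(\frac1\rho\Big)'\,ds\ge\frac{\rho_2(t)}{\rho(t)^2}.
\]
Apply \eqref{hardy} on $(0,T)$ with $g=\rho^{-3/2}$ and $\gamma=\gamma_n$, multiply by $\gamma_n^2$, and sum over $n\in\Lambda$. This gives
\[
\int_0^T\frac{\rho_4}{\rho^3}\,dt\le9\int_0^T\frac{\rho_2^3}{\rho^5}\,dt\le9J(T)^2 .
\]
Now \eqref{H} gives $\mathcal H(\nu,T)\le C(J(T)+J(T)^2)$, uniformly in $\nu$. This tends to $0$ with $T$, and Lemma \ref{lem-criterion} completes the proof.
\end{proof}

\subsection{Perfect powers}

\begin{proof}[Proof of Proposition \ref{prop-powers}]
Here $\rho_j(t)\asymp t^{-j-1/d}$ on $(0,1]$ for each $j\ge0$. Put $\eta=1/(12d)$. A solution in $\N$ of $x^d-y^d=k\ne0$ is determined by the divisor $x-y$ of $k$, so there are $O(|k|^\eta)$ solutions. Since $|a-b|\le\gamma_a\gamma_b$, Parseval's identity gives
\[
\|M[\cdot]-\tr(\Gamma M)\|_2^2\le C\sum_{a,b}|M_{ab}|^2(\gamma_a\gamma_b)^{1+\eta}.
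\]
Taking $M=U$ and using Jensen's inequality and Lemma \ref{lem-moments}, we find
\[
\bE\|U[\cdot]\|_2^2\le C\bE u_{1+\eta}^2\le C(\bE q_{1/\eta})^{(2+2\eta)\eta}\le Ct^{-2-4\eta}.
\]
Taking $M=Q$ gives $\|Q[\cdot]-q_1\|_2^2\le Cq_{2+2\eta}$. Hence
\[
\bE\,\sigma\{Q[\theta]<\rho/4\}\le\bP(q_1<\rho/2)+C\rho_{2+2\eta}/\rho^2\le Ct^{1/d-2\eta}.
\]
On the set $\{Q[\theta]<\rho/4\}$ use $U[\theta]\le Q[\theta]$ and the Cauchy--Schwarz inequality. We obtain
\[
\bE\int\frac{U[\theta]^2}{Q[\theta]}\,d\sigma\le Ct^{-1+1/d-4\eta}+Ct^{-1+1/(2d)-3\eta}.
\]
This bound is independent of $\nu$ and integrable at $0$, so Lemma \ref{lem-criterion} applies for small $T$.
\end{proof}

\section{Proof of Lemma \ref{lem-B}}\label{sec-B}
We shall locate the hidden points as exceptionally high points of a log-correlated Gaussian field. The mechanism is the one behind the vanishing of Gaussian multiplicative chaos at the critical parameter, which goes back to Kahane \cite{K}.

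Let $(g_l)_{l\ge1}$ be independent standard complex Gaussian variables. Let $\Pi$ be an independent Poisson process on the unit circle with intensity $(s/2)\sigma$. Put
\[
Y_n=X_{\{0,\dots,n-1\}},\qquad O_n=\{w\in\D:|w|^2\ge e^{-s/n^2}\},\qquad \Pi_n=Y_n\cap O_n .
\]

\begin{lemma}\label{lem-limit}
Let $x_l=\sum_{w\in Y_n}w^l$. As $n\to\infty$, the pair $((x_l)_{l\ge1},\Pi_n)$ converges in law to $((\sqrt l\,g_l)_{l\ge1},\Pi)$. Here sequences carry the product topology, and configurations are regarded as finite measures on $\overline\D$.
\end{lemma}

\begin{proof}
Let $\mathsf U$ be a Haar unitary matrix of size $N=n+1$. By \cite{ZS}, $Y_n$ is distributed as the spectrum of its upper left $n\times n$ corner. So we may take $x_l=\tr\big((\mathsf U(1-\mathbf e\mathbf e^*))^l\big)$, where $\mathbf e$ is the last basis vector. Then $x_l-\tr\mathsf U^l$ is a sum of $2^l-1$ signed non-empty products of numbers $\langle\mathsf U^j\mathbf e,\mathbf e\rangle$ with $1\le j\le l$. These numbers are bounded by $1$. By conjugation invariance and the identity $\E|\tr\mathsf U^j|^2=\min(j,N)$,
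\[
\E|\langle\mathsf U^j\mathbf e,\mathbf e\rangle|^2=\frac{\min(j,N)+N}{N(N+1)}\longrightarrow0 .
\]
So $x_l-\tr\mathsf U^l$ is bounded and tends to zero in probability. The strong Szeg\H o theorem (see \cite{J}) states that $\E\exp(\re\sum c_l\tr\mathsf U^l)\to\exp(\frac14\sum l|c_l|^2)$ for every finitely supported sequence $(c_l)_{l\ge1}$. It follows, with $\psi(w)=\re\sum c_lw^l$, that
\begin{equation}\label{szego}
\E e^{S_\psi(Y_n)}\longrightarrow\E\exp\Big(\re\sum c_l\sqrt l\,g_l\Big).
\end{equation}

Let $\mathsf T_f$ be the compression of multiplication by $f$ to the polynomials of degree less than $n$ in $L^2(dm)$. Then $\E\prod_{w\in Y_n}f(w)=\det\mathsf T_f$. Let $\phi:\overline\D\to[0,1]$ be continuous, and put $\mathsf T=\mathsf T_{e^\psi}$ and $\mathsf R=\mathsf T_{e^\psi\phi\mathbf 1_{O_n}}$. The norms of $\mathsf T^{-1}$ are bounded. The eigenvalues of $\mathsf T_{\mathbf 1_{O_n}}$ are $1-e^{-js/n^2}$ for $1\le j\le n$. They are at most $s/n$, and their sum tends to $s/2$. Therefore
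\begin{align*}
\log\frac{\det(\mathsf T-\mathsf R)}{\det\mathsf T}&=-\tr(\mathsf T^{-1}\mathsf R)+o(1)\\
&=-\int_{O_n}\phi(w)e^{\psi(w)}\langle\mathsf T^{-1}k_w,k_w\rangle K_n(w,w)\,dm(w)+o(1),
\end{align*}
where $K_n$ is the kernel of $Y_n$ and $k_w=K_n(\cdot,w)/\sqrt{K_n(w,w)}$.

For $w\in O_n$ we have $K_n(w,w)\ge cn^2$. Summing the series gives $|K_n(z,w)|\le(1+3n|z|^n)/|1-z\bar w|^2$. Thus $\int_{|z-w|>\delta}|k_w|^2dm\le C_\delta/n$ for each $\delta>0$. Consequently $\|\mathsf Tk_w-e^{\psi(w)}k_w\|\to0$, and so $e^{\psi(w)}\langle\mathsf T^{-1}k_w,k_w\rangle\to1$, uniformly on $O_n$. The measures $\mathbf 1_{O_n}K_n(w,w)\,dm$ converge weakly to $(s/2)\sigma$. With \eqref{szego}, this gives
\[
\E\Big[e^{S_\psi(Y_n)}\prod_{w\in\Pi_n}(1-\phi(w))\Big]\longrightarrow\E\exp\Big(\re\sum c_l\sqrt l\,g_l\Big)\cdot\exp\Big(-\frac s2\int\phi\,d\sigma\Big).
\]
The pairs in the statement are tight. The variables on the left are bounded in $L^2$, by \eqref{szego} for $2\psi$. So every subsequential limit has these joint transforms, and they determine its law.
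\end{proof}

\begin{lemma}\label{lem-recover}
Let $(\varepsilon_l)$ be random variables, with arbitrary dependence on $(g_l)$ and $\Pi$, such that $\sum|\varepsilon_l|/l<\infty$ almost surely. Then $\#\Pi$ is almost surely a measurable function of the sequence
\begin{equation}\label{y}
y_l=\sqrt l\,g_l-\sum_{w\in\Pi}w^l+\varepsilon_l,\qquad l\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
For $|\zeta|=1$ set
\[
h_j=\sum_{l\le2^j}\frac1l,\qquad G_j(\zeta)=-\re\sum_{l\le2^j}\frac{g_l\bar\zeta^l}{\sqrt l},\qquad D_j(\zeta)=-\re\sum_{l\le2^j}\frac{y_l\bar\zeta^l}l .
\]
The variable $G_j(\zeta)$ is centred Gaussian with variance $h_j/2$. Hence
\[
\PP\big(|G_j(\zeta)|>h_j+2\log j\big)\le2e^{-h_j-4\log j}\le2^{1-j}j^{-4}.
\]
Take a union bound over $j2^j$ equally spaced points. By Bernstein's inequality for trigonometric polynomials, the maximum of $|G_j|$ over these points is at least $(1-\pi/j)\|G_j\|_\infty$. The Borel--Cantelli lemma now gives
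\[
\|G_j\|_\infty\le h_j+O(\log j)\qquad\text{almost surely.}
\]
For fixed $\zeta$, Kolmogorov's zero--one law gives $\limsup_jG_j(\zeta)/\sqrt j=\infty$ almost surely. By independence, this holds at all points of $\Pi$.

The series $\sum_l(w\bar\zeta)^l/l$ converges for distinct points $w,\zeta$ of the circle. So, almost surely, for every $\zeta$,
\[
D_j(\zeta)=G_j(\zeta)+h_j\mathbf 1_\Pi(\zeta)+O_\zeta(1).
\]
It follows that, almost surely,
\[
\Pi=\Big\{\zeta:\ \limsup_{j\to\infty}\frac{D_j(\zeta)-h_j}{\sqrt j}>0\Big\}.
\]
The condition on the right is Borel in $(y,\zeta)$, so the cardinality of this set is a universally measurable function of $y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-B}]
We drop the index $k$ from $A,F,d,n,\tau$ and assume $n^2>s$. In the coordinates $(t,\theta)$, the joint density of $X_F$ is proportional to
\[
\big|\det[z_i^{dj}]_{i,j=1}^n\big|^2 .
\]
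Hence the image of $X_F$ under $z\mapsto z^d$ has the law of $Y_n$, and we identify the two. The points in $\{t\le\tau\}$ correspond to $\Pi_n$.

Couple $X_F\subset X_A$. In the variable $t$, the intensity of $X_A\setminus X_F$ is $\sum_{a\in A\setminus F}\gamma_ae^{-\gamma_at}\le Vd$. So
\begin{equation}\label{count}
\PP\big(\#(X_A\cap\{t\le\tau\})\ne\#\Pi_n\big)\le Vs/n^2\longrightarrow0 .
\end{equation}
From the observed points form the statistics
\[
y_l^{(k)}=\sum_{z\in X_A,\ \tau<t<1/d}z^{dl}=x_l-\sum_{w\in\Pi_n}w^l+\varepsilon_l^{(k)} .
\]
The error $\varepsilon_l^{(k)}$ comes from $X_A\setminus X_F$ and from the points of $Y_n$ with $|w|^2\le e^{-1}$. Thus
\[
\E|\varepsilon_l^{(k)}|\le\int_0^\infty Vd\,e^{-ldt/2}\,dt+e^{-l/2}\sum_{j\ge1}e^{-j}\le\frac{2V+1}l .
\]
By this bound and Lemma \ref{lem-limit}, the triple $(x,\Pi_n,\varepsilon^{(k)})$ converges in law along a subsequence. By Fatou's lemma, the limit satisfies $\E\sum|\varepsilon_l|/l<\infty$. Along this subsequence, $(y^{(k)},\#\Pi_n)$ converges in law to $(y,\#\Pi)$, with $y$ as in \eqref{y}.

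By Lemma \ref{lem-recover}, $\#\Pi$ is a measurable function of $y$. Measurable functions on a Polish space can be approximated in probability by continuous ones. So there is a continuous real function $\Phi$ with $\PP(|\Phi(y)-\#\Pi|\ge1/2)<\eta/2$. This event is given by a closed set, and the portmanteau theorem yields
\[
\PP\big(|\Phi(y^{(k)})-\#\Pi_n|\ge1/2\big)<\eta/2
\]
for all large $k$ in the subsequence. In view of \eqref{count}, the integer nearest to $\Phi(y^{(k)})$ is the required function.
\end{proof}

\end{document}
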